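\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mainquestion}{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\Avc}{\mathcal A_{\vec{\mathrm c}}}
\newcommand{\Der}{\mathbf D}
\newcommand{\Dvc}{\mathbf D_{\vec{\mathrm c}}}
\newcommand{\Dbc}{\mathbf D^b_{\mathrm c}}
\newcommand{\bj}{\boldsymbol j}
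\newcommand{\vc}{{\vec{\mathrm c}}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sExt}{\mathscr E\!xt}

\title{Derived categories of formal schemes and generic arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on a noetherian formal scheme, the derived category of direct limits of coherent sheaves can differ from the category of complexes whose cohomology sheaves are such direct limits. This answers a question raised by Alonso, Jerem\'ias and Lipman in their work on Grothendieck duality. For the completion of $\mathbb P^3$ along a plane, the comparison functor is not full, not faithful and not essentially surjective, already on bounded complexes with coherent cohomology. The same holds for a proper semistable formal scheme over any complete discrete valuation ring. On the other hand, the functor is an equivalence for all separated formal schemes with underlying space of dimension at most one. As a consequence, we decide exactly when it is an equivalence for the completion of a smooth projective variety along a smooth divisor of Picard number one.
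\end{abstract}

\noindent\textbf{Key words and phrases:} formal scheme, derived category, coherent sheaf, resolution property, Hopf variety.\\
\textbf{2020 Mathematics Subject Classification:} 14F08, 14B20, 18G80, 14G22.

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a noetherian formal scheme. The direct limits of coherent $\cO_X$-modules form a Grothendieck category $\Avc(X)$, which plays the role of the category of quasi-coherent sheaves on an ordinary scheme. It is the heart of the standard $t$-structure on the category $\Dvc(X)$ of complexes of $\cO_X$-modules with cohomology in $\Avc(X)$, and there is a natural functor
\[
\bj\colon\Der(\Avc(X))\longrightarrow\Dvc(X).
\]
Alonso, Jerem\'ias and Lipman proved global Grothendieck duality for the source of this functor \cite[Thm.\,1]{AJL}. To state it for the target, one needs $\bj$ to be an equivalence. They established this for a class of algebraizable formal schemes and left the general case open (see \cite[Sec.\,1.1 and the opening of Sec.\,3]{AJL}):

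\begin{mainquestion}\label{q1}
Is $\bj$ an equivalence for every noetherian formal scheme?
\end{mainquestion}

The functor $\bj$ restricts to a functor $\bj^b\colon\Der^b(\Coh X)\to\Dbc(X)$, whose target consists of the bounded complexes with coherent cohomology. So Question~\ref{q1} includes a more concrete problem:

\begin{mainquestion}\label{q2}
When is $\bj^b$ an equivalence? In particular, is every bounded complex with coherent cohomology quasi-isomorphic to a complex of coherent sheaves?
\end{mainquestion}

For ordinary noetherian schemes, $\bj^b$ is an equivalence by \cite[Exp.\,II, 2.2.2]{SGA6}. For formal schemes, the analogous comparison holds for quasi-coherent \emph{torsion} sheaves, under mild hypotheses (see \cite[Thm.\,4.8]{Ye} and \cite{AJL}). Without a torsion assumption, \cite[Coro.\,3.3.4]{AJL} says that $\bj$ is an equivalence when $X$ is \emph{properly algebraic}, that is, the $J$-adic completion of a proper scheme over a noetherian ring $B$, for an ideal $J$ of $B$.

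Huybrechts, Macr\`i and Stellari studied Question~\ref{q2} for formal deformations over $\mathbb C[[t]]$ of smooth projective varieties. They obtained an equivalence on the general fibre for surfaces with trivial canonical bundle \cite[Thm.\,1.1]{HMS}. They also remark in \cite[Sec.\,2.2]{HMS} that $\bj^b$ is not an equivalence in general, but give no example there, and we know of none in the literature. In complex geometry, Bondal and Van den Bergh proved the corresponding equivalence for smooth compact surfaces \cite[Sec.\,5.2]{BV}, while Voisin showed that coherent sheaves on a torus of dimension three need not have locally free resolutions \cite[Appendix]{Vo}.

\medskip
Our first result gives a negative answer to Question~\ref{q1} and to the second part of Question~\ref{q2} (for the proof see Section~\ref{sec.ample}).

\begin{maintheorem}\label{thmA}
Let $X$ be a connected regular noetherian formal scheme over a perfect field $k$, with an invertible ideal of definition $\cI$. Suppose that the scheme $Y$ defined by $\cI$ is projective over $k$ of dimension at least two, and that its normal bundle $\cI^{-1}|_Y$ is ample. Then:
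\begin{enumerate}[\rm(1)]
\item the functors $\bj^b$ and $\bj$ are neither full nor faithful;
\item some object of $\Dbc(X)$ is not isomorphic to any complex with terms in $\Avc(X)$;
\item some non-zero coherent ideal receives no non-zero map from a vector bundle.
\end{enumerate}
This applies to the completion of any smooth connected projective variety of dimension at least three along an ample divisor, for instance to that of $\mathbb P^3$ along a plane.
\end{maintheorem}

Let us outline the argument for $\mathbb P^3$. Choose a formal arc $C$ through a point of the plane which lies on no algebraic surface. The group $\Ext^2_X(\cO_C,\cO_X)$ can be computed locally, and it is non-zero. If one of its elements comes from $\Coh X$, then it is killed by a monomorphism $s\colon\cO_X\to G$ of coherent sheaves. However, a dimension count produces a map $G\to\cO_X(m)$ which takes $s$ to a non-zero homogeneous polynomial. This polynomial does not vanish on $C$, so the element was zero. The count is modelled on the finiteness theorems of Grothendieck \cite{SGA2} and Hartshorne \cite{Ha}, and it replaces an appeal to algebraization theorems such as those of \cite{Ra}.

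\medskip
The formal schemes in Theorem~\ref{thmA} are not of finite type over their base. One might hope for a positive answer for the formal schemes of rigid geometry, at least for proper ones. The next theorem, proved in Section~\ref{sec.dvr}, rules this out.

\begin{maintheorem}\label{thmB}
Let $R$ be any complete discrete valuation ring.
\begin{enumerate}[\rm(1)]
\item Let $S$ be the complement of the origin of the special fibre in $\Spf R\langle z_1,z_2,z_3\rangle$, a smooth formal scheme over $R$. Then $\Avc(S)$ has an injective object $I$ with $H^2(S,I)\neq0$. The functors $\bj^b$ and $\bj$ are neither full nor essentially surjective.
\item There is a regular formal scheme $H$, proper and semistable of relative dimension three over $R$, which satisfies the three conclusions of Theorem~\ref{thmA}.
\end{enumerate}
\end{maintheorem}

The generic fibre of $H$ is a non-archimedean Hopf threefold. We deduce that this smooth proper rigid space does not have the resolution property (Corollary~\ref{cor.rigid}). We do not produce an example that is both smooth and proper over $R$, which is the setting of \cite{HMS}.

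In Section~\ref{sec.positive} we obtain positive results, with no algebraizability assumption.

\begin{maintheorem}\label{thmC}
Let $X$ be a noetherian formal scheme whose underlying space has finite dimension. Then $\bj$ and $\bj^b$ are equivalences in each of the following cases:
\begin{enumerate}[\rm(1)]
\item $X$ is the union of two affine open subsets with affine intersection; this holds whenever $X$ is separated and its underlying space has dimension at most one;
\item $X$ has an invertible ideal of definition $\cI$, the scheme $Y$ defined by $\cI$ is projective over a field, $\cI|_Y$ is nef, and some line bundle on $X$ is ample on $Y$.
\end{enumerate}
\end{maintheorem}

The completion of $\mathbb P^3$ along a plane is separated, has a two-dimensional underlying space and is covered by three affine open subsets. Hence both bounds in (1) are optimal. Theorems~\ref{thmA} and~\ref{thmC} also give a complete answer in the following situation.

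\begin{maincorollary}\label{corD}
Let $X$ be the completion of a smooth projective variety over a perfect field along a smooth connected divisor $Y$ of Picard number one. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\bj$ is an equivalence;
\item $\bj^b$ is an equivalence;
\item $\dim Y\le1$, or the normal bundle of $Y$ is not ample.
\end{enumerate}
\end{maincorollary}

\section{Preliminaries and notation}\label{sec.prelim}

This section collects the standard facts about a noetherian formal scheme $X$ that are used later, together with two elementary lemmas.

\subsection{Sheaves on formal schemes}

\noindent\textbf{Coherent sheaves.}
The stalks of $\cO_X$ are noetherian local rings, and coherent sheaves satisfy the ascending chain condition. On an affine open subset $\Spf A$, coherent sheaves correspond to finitely generated $A$-modules and have no higher cohomology. If $\cI$ is an ideal of definition, coherent sheaves correspond to adic systems $(F/\cI^lF)_l$ (see \cite[Sec.\,10.10 and 10.11]{EGA}). On affine open subsets these systems are acyclic and have surjective transition maps. Therefore
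\begin{equation}\label{eq.complete}
F\cong\mathbf R\varprojlim\nolimits_l F/\cI^lF
\end{equation}
in the derived category $\Der(X)$ of all $\cO_X$-modules. A \emph{vector bundle} is a locally free coherent sheaf.

\medskip\noindent\textbf{Direct limits.}
The subcategory $\Avc(X)$ of $\cO_X$-modules is closed under kernels, cokernels and extensions \cite[Prop.\,3.2.2]{AJL}. Its objects are the directed unions of coherent sheaves, and it is the ind-completion of $\Coh X$. Thus $\Der^b(\Coh X)$ is equivalent to the full subcategory of $\Der(\Avc(X))$ of bounded complexes with coherent cohomology \cite[Thm.\,15.3.1]{KS}.

We write $\Ext_X$ for extension groups of $\cO_X$-modules, $\Ext_\vc$ for those in $\Avc(X)$, and
\[
\rho\colon\Ext^i_\vc(F,G)\longrightarrow\Ext^i_X(F,G)
\]
for the map induced by $\bj$. When $F$ and $G$ are coherent, the source is the Yoneda extension group in $\Coh X$. When $F$ is coherent, $\Ext^i_X(F,-)$ commutes with direct limits. Indeed, this is true of $\sExt^q(F,-)$ and of cohomology on a noetherian space.

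\medskip\noindent\textbf{Regular formal schemes.}
We call $X$ \emph{regular} if all stalks of $\cO_X$ are regular. In that case coherent sheaves locally have finite free resolutions. So, if $X$ is also connected, the rank of the $\cO_{X,x}$-module $F_x$ does not depend on $x$. We denote it by $\rk F$; it is additive on short exact sequences.

\begin{lemma}\label{lem.mono}
Let $X$ be connected and regular, and let $G$ be a coherent sheaf with torsion-free stalks. Then every non-zero map $s\colon\cO_X\to G$ is a monomorphism.
\end{lemma}
\begin{proof}
At each point, $s_x$ is either zero or injective. Both conditions are open.
\end{proof}

\subsection{Extensions that come from coherent sheaves}

\begin{lemma}\label{lem.yoneda}
Let $F$ and $G$ be coherent, let $i\ge2$, and let $e\in\Ext^i_X(F,G)$.
\begin{enumerate}[\rm(1)]
\item If $e$ is in the image of $\rho$, then $s_*e=0$ for some monomorphism $s\colon G\to G'$ in $\Coh X$.
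\item If $e$ is not in the image of $\rho$, then the object $M\in\Dbc(X)$ defined by a triangle
\[
G[i-1]\longrightarrow M\longrightarrow F\overset{e}{\longrightarrow}G[i]
\]
is not in the essential image of $\bj$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Take for $s$ the first map of a Yoneda extension representing $e$.

\smallskip\noindent
(2). The displayed triangle is the truncation triangle of $M$. Suppose that $M\cong\bj M'$. Since $\bj$ commutes with truncations, it takes the connecting map of the truncation triangle of $M'$ to $e$, up to isomorphisms of the cohomology sheaves. These isomorphisms lie in $\Avc(X)$, so $e$ is in the image of $\rho$.
\end{proof}

\section{Generic arcs}\label{sec.arcs}

Throughout this section, $X$ is a connected regular noetherian formal scheme with an invertible ideal of definition $\cI$, and $Y$ is the scheme defined by $\cI$. We isolate a single condition which implies all the conclusions of Theorem~\ref{thmA}.

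\begin{definition}\label{def.arc}
An \emph{arc} $C$ on $X$ is a coherent quotient $\cO_C=\cO_X/\cI_C$, supported at one closed point $x$, whose stalk is a discrete valuation ring. Its \emph{codimension} is $\dim\cO_{X,x}-1$. We say that $C$ is \emph{generic} if, for every monomorphism $s\colon\cO_X\to G$ in $\Coh X$, there is an $\cO_{X,x}$-linear map $\lambda\colon G_x\to\cO_{X,x}$ with $\lambda(s_x)\notin\cI_{C,x}$.
\end{definition}

\begin{proposition}\label{prop.arc}
Let $C$ be a generic arc of codimension $c\ge2$. Then:
\begin{enumerate}[\rm(1)]
\item $\Ext^c_X(\cO_C,\cO_X)\neq0$, but the map $\rho$ with this target is zero;
\item $\Ext^{c+1}_X(\cO_C,\cO_X)=0$, but $\Ext^{c+1}_\vc(\cO_C,\cO_X)\neq0$;
\item $\Hom(E,\cI_C)=0$ for every reflexive coherent sheaf $E$.
\end{enumerate}
In particular, $X$ satisfies the three conclusions of Theorem~\ref{thmA}.
\end{proposition}
\begin{proof}
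Put $A:=\cO_{X,x}$ and $V:=\cO_{C,x}$, and let $\kappa$ be their residue field, which we also view as a skyscraper sheaf. For a coherent sheaf $F$ supported at $x$, the sheaves $\sExt^q(F,G)$ are supported at $x$. Hence $\Ext^i_X(F,G)\cong\Ext^i_A(F_x,G_x)$, naturally in $F$ and $G$. As $A$ and $V$ are regular, $V$ is the quotient of $A$ by a regular sequence of length $c$. So $\Ext^i_X(\cO_C,\cO_X)$ is isomorphic to $V$ for $i=c$, and vanishes otherwise.

\smallskip\noindent
(1). Let $e$ be in the image of $\rho$. By Lemma~\ref{lem.yoneda}, $s_*e=0$ for some monomorphism $s\colon\cO_X\to G$. Choosing $\lambda$ as in Definition~\ref{def.arc}, we get $\lambda(s_x)\,e=0$ in $V$. Since $\lambda(s_x)$ is non-zero in the domain $V$, we have $e=0$.

\smallskip\noindent
(2). We first find a class $\theta\in\Ext^{c+1}_\vc(\kappa,\cO_X)$ with $\rho(\theta)\neq0$. Let $t\in A$ generate $\cI_x$. The ring $A/t$ has depth $c$, so the change of rings spectral sequence gives
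\[
0\neq\Ext^c_{A/t}(\kappa,A/t)\overset{\sim}{\longrightarrow}\Ext^c_A(\kappa,A/t).
\]
The connecting map from the last group to $\Ext^{c+1}_A(\kappa,A)$ is injective, because $A$ has depth $c+1$. Now take a non-zero class in $\Ext^c_Y(\kappa,\cI^{-1}/\cO_X)$. Since $Y$ is a noetherian scheme, it is represented by a Yoneda extension of coherent $\cO_Y$-modules \cite[Exp.\,II, 2.2.2]{SGA6}. Splicing this extension with $0\to\cO_X\to\cI^{-1}\to\cI^{-1}/\cO_X\to0$ gives $\theta$.

A uniformizer of $V$ gives an exact sequence $0\to\cO_C\to\cO_C\to\kappa\to0$, with connecting map $\partial$. If $\Ext^{c+1}_\vc(\cO_C,\cO_X)$ were zero, then $\theta=\partial e$ for some $e\in\Ext^c_\vc(\cO_C,\cO_X)$. By (1) we would have $\rho(\theta)=\partial\rho(e)=0$, a contradiction.

\smallskip\noindent
(3). A non-zero map $\varphi\colon E\to\cI_C$ is a non-zero section of $E^\vee$. By Lemma~\ref{lem.mono} it defines a monomorphism $s\colon\cO_X\to E^\vee$. Every $\lambda\colon E^\vee_x\to A$ is evaluation at some $v\in E_x$. Thus $\lambda(s_x)=\varphi(v)\in\cI_{C,x}$, contrary to the genericity of $C$.

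\smallskip
The final assertion follows from (1)--(3) and Lemma~\ref{lem.yoneda}(2).
\end{proof}

\section{Formal neighbourhoods with ample normal bundle}\label{sec.ample}

The goal of this section is to construct a generic arc under the hypotheses of Theorem~\ref{thmA}. We first show that coherent sheaves have many maps to line bundles, and then choose an arc on which no non-zero section of these line bundles vanishes.

\begin{notation}
We let $X$, $\cI$, $Y$ and $k$ be as in Theorem~\ref{thmA}. The scheme $Y$ is connected and Gorenstein, hence of pure dimension $d\ge2$. We put $\cO(m):=\cI^{-m}$ and $N:=\cO(1)|_Y$, so that $\cO(m)/\cO(m-1)\cong N^m$. Finally, $\delta>0$ denotes the top self-intersection number of $N$.
\end{notation}

\subsection{Counting maps to line bundles}

\begin{proposition}\label{prop.count}
For every coherent sheaf $F$ on $X$, the spaces $\Hom(F,\cO(m))$ are finite-dimensional over $k$, and
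\[
\dim_k\Hom(F,\cO(m))=\rk F\cdot\frac{\delta\,m^{d+1}}{(d+1)!}+O(m^d)\qquad\text{as }m\to\infty.
\]
\end{proposition}
\begin{proof}
Dividing $F$ by its $\cI$-power torsion changes neither side. So we may assume that local equations of $Y$ are non-zero-divisors on $F$. With $F_Y:=F/\cI F$, we then have $\Ext^i_X(F,N^j)\cong\Ext^i_Y(F_Y,N^j)$. Let $a_j$ and $b_j$ be the dimensions of this space for $i=0$ and $i=1$, respectively.

By Serre duality, $\Ext^i_Y(F_Y,N^j)$ is dual to $H^{d-i}(Y,F_Y\otimes\omega_Y\otimes N^{-j})$. As $d\ge2$, Serre vanishing gives an integer $j_0$ such that
\begin{equation}\label{eq.low}
a_j=b_j=0\qquad\text{for }j\le j_0.
\end{equation}
For $j\gg0$ we have instead $\Ext^i_Y(F_Y,N^j)\cong H^0(Y,\sExt^i_Y(F_Y,\cO_Y)\otimes N^j)$. At a generic point $\eta$ of $Y$, the ring $\cO_{X,\eta}$ is a discrete valuation ring and $F_\eta$ is torsion-free. Hence $F_Y$ is free of rank $\rk F$ at $\eta$, and therefore
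\begin{equation}\label{eq.high}
a_j=\rk F\cdot\frac{\delta j^d}{d!}+O(j^{d-1}),\qquad b_j=O(j^{d-1})\qquad\text{as }j\to\infty.
\end{equation}

Fix $m$ and put $P_j:=\Hom(F,\cO(m)/\cO(j))$ for $j\le m$. Then $P_m=0$, the inverse limit of the $P_j$ as $j\to-\infty$ is $\Hom(F,\cO(m))$, and there are exact sequences
\[
0\longrightarrow\Hom(F,N^j)\longrightarrow P_{j-1}\longrightarrow P_j\longrightarrow\Ext^1_X(F,N^j).
\]
By \eqref{eq.low}, the middle map is bijective for $j\le j_0$. Consequently,
\[
\sum_{j_0<j\le m}(a_j-b_j)\ \le\ \dim_k\Hom(F,\cO(m))\ \le\sum_{j_0<j\le m}a_j,
\]
and we conclude by \eqref{eq.high}.
\end{proof}

\begin{corollary}\label{cor.retract}
For every monomorphism $s\colon\cO_X\to G$ in $\Coh X$, there are an integer $m$ and a map $\lambda\colon G\to\cO(m)$ with $\lambda\circ s\neq0$.
\end{corollary}
\begin{proof}
The cokernel $Q$ of $s$ has rank $\rk G-1$. By Proposition~\ref{prop.count}, $\Hom(Q,\cO(m))$ is a proper subspace of $\Hom(G,\cO(m))$ for $m\gg0$.
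\end{proof}

\subsection{Construction of the arc}

\begin{lemma}\label{lem.baire}
Let $K$ be a field and let $\Sigma\subseteq K[[u_1,\dots,u_n]]$ be a subspace of countable dimension. There are $\varphi_2,\dots,\varphi_n\in\tau K[[\tau]]$ such that the substitution $f\mapsto f(\tau,\varphi_2,\dots,\varphi_n)$ is injective on $\Sigma$.
\end{lemma}
\begin{proof}
The tuples $\varphi=(\varphi_2,\dots,\varphi_n)$ form a complete metric space for the $\tau$-adic metric. By Baire's theorem it suffices to show that, when $\Sigma$ is finite-dimensional, the tuples with the required property form a dense open subset.

If the substitution is injective on $\Sigma$, then it is injective modulo some power $\tau^l$. This condition only depends on $\varphi$ modulo $\tau^l$, which proves openness.

For density, the automorphisms $u_i\mapsto u_i+\varphi_i(u_1)$, for $i\geq 2$, reduce us to approximating the zero tuple. Order the monomials lexicographically, comparing the exponents of $u_n$ first, then those of $u_{n-1}$, and so on. Choose a basis $f_1,\dots,f_r$ of $\Sigma$ whose smallest monomials $\mu_1,\dots,\mu_r$ are distinct. Let $l\geq 2$ exceed all exponents in the $\mu_j$, and put $\varphi_i:=\tau^{l^{i-1}}$. The $\mu_j$ become distinct powers of $\tau$, and every monomial greater than $\mu_j$ becomes a higher power of $\tau$ than $\mu_j$ does. So the images of the $f_j$ have distinct finite orders and are linearly independent. These tuples tend to zero as $l\to\infty$.
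\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Choose a closed point $x\in Y$, with residue field $K$, and a generator $t$ of $\cI_x$. Since $k$ is perfect, the completion of $A:=\cO_{X,x}$ is $k$-isomorphic to $K[[u_1,\dots,u_{d+1}]]$. The maps
\[
H^0(X,\cO(m))\longrightarrow A,\qquad g\longmapsto t^mg_x,
\]
are injective by Lemma~\ref{lem.mono}. Let $\Sigma\subseteq\widehat A$ be the $K$-span of $t$ and of their images, for all $m\in\mathbb Z$. It has countable dimension by Proposition~\ref{prop.count}. Lemma~\ref{lem.baire} gives a surjection $\psi\colon\widehat A\to V:=K[[\tau]]$ which is injective on $\Sigma$.

As $\psi(t)$ is a non-zero element of $\tau V$, the rings $V/\psi(t)^lV$ are finite length quotients of $A/t^l$, with inverse limit $V$. They form an adic system of skyscraper sheaves, and so define an arc $C$ of codimension $d$, with $\cI_{C,x}=A\cap\ker\psi$.

Let $s\colon\cO_X\to G$ be a monomorphism in $\Coh X$, and take $\lambda$ as in Corollary~\ref{cor.retract}. The map $t^m\lambda_x\colon G_x\to A$ sends $s_x$ to a non-zero element of $\Sigma$, which is not in $\ker\psi$. Hence $C$ is generic, and Proposition~\ref{prop.arc} applies.

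For the last sentence of the theorem, recall that an ample divisor on a smooth connected projective variety of dimension at least two is connected.
\end{proof}

\section{Formal schemes over a discrete valuation ring}\label{sec.dvr}

Let us fix a complete discrete valuation ring $R$, with uniformizer $\pi$ and residue field $k$. We first prove an extension result for maps to the structure sheaf, and then deduce the two parts of Theorem~\ref{thmB}. Extension theorems of this type are well known, for example for reflexive formal modules in codimension three \cite{KV} and for reflexive sheaves on complex Hopf manifolds (see \cite{OV}). We give a direct proof of what we need.

\subsection{Shells}

\begin{notation}\label{not.shell}
Let $A:=R\langle z_1,z_2,z_3\rangle$ be the $\pi$-adic completion of $R[z_1,z_2,z_3]$, and let $\fm:=(\pi,z_1,z_2,z_3)$. The \emph{shell} $S:=\Spf A\setminus\{\fm\}$ is covered by the open subsets $S_i:=\Spf A_i$, where $A_i:=A\langle z_i^{-1}\rangle$. Note that $H^0(S,\cO_S)=A$.

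Let $B$ be the blow-up of $\Spec A$ at $\fm$. It is regular, and its special fibre is the normal crossings union of $Y_0:=\mathrm{Bl}_0\,\mathbb A^3_k$ and the exceptional divisor $Y_1\cong\mathbb P^3_k$. The functions $w_i:=z_i/\pi$ identify $Y_1\setminus Y_0$ with $\mathbb A^3_k$; let $o$ be its origin. We denote by $T$ the $\pi$-adic completion of $B\setminus\{o\}$. It contains two disjoint open copies of the shell:
\[
S^+:=T\setminus Y_1\ \text{ with coordinates }z,\qquad S^-:=T\setminus Y_0\ \text{ with coordinates }w.
\]
We identify $S^+$ with $S$. An element $g\in A$ defines a function on $T$, whose restriction to $S^-$ is $g(\pi w)$.
\end{notation}

\begin{lemma}\label{lem.finite}
Let $U$ be $S$ or $T$, and let $F$ be a coherent sheaf on $U$. Then $M:=\Hom(F,\cO_U)$ is a finitely generated $A$-module, and the natural maps
\[
M\otimes_AA_i\longrightarrow\Hom(F|_{S_i},\cO_{S_i})
\]
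are bijective for $i=1,2,3$.
\end{lemma}
\begin{proof}
We may assume that $F$ has no $\pi$-torsion. Let $Y$ be the special fibre of $U$. It is the complement of a smooth closed point $y$ in a three-dimensional scheme $\bar Y$ which is proper over $k[z_1,z_2,z_3]$. Extend $F_Y:=F/\pi F$ to a coherent sheaf $\bar F$ on $\bar Y$. The local cohomology of $\cO_{\bar Y}$ at $y$ is concentrated in degree three. Hence, for $q=0,1$,
\[
\Ext^q_U(F,\cO_U/\pi)\cong\Ext^q_Y(F_Y,\cO_Y)\cong\Ext^q_{\bar Y}(\bar F,\cO_{\bar Y}),
\]
and these modules are finitely generated over $A$ by properness.

Put $E:=\Ext^1_U(F,\cO_U)$. The modules $M/\pi M$ and $E/\pi E$ embed in the ones above, so they are finitely generated. By \eqref{eq.complete}, $\mathbf R\Hom(F,\cO_U)$ is derived $\pi$-complete, and so are $M$ and $E$. Recall that cokernels of maps between derived complete modules are derived complete, and that a derived complete module $Q$ with $Q=\pi Q$ is zero \cite[Section Tag 091N]{Stacks}. Lifting generators modulo $\pi$, we see that $M$ and $E$ are finitely generated.

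Now let $M_n:=\Hom(F,\cO_U/\pi^n)$. There is an inverse system of exact sequences
\begin{equation}\label{eq.system}
0\longrightarrow M/\pi^nM\longrightarrow M_n\longrightarrow E[\pi^n]\longrightarrow0,
\end{equation}
where $E[\pi^n]$ is the kernel of $\pi^n$ on $E$ and the transition maps on the right are multiplication by $\pi$. Since $E$ is finitely generated, the right-hand system is pro-zero.

The module $M_n$ consists of the global sections of a coherent sheaf on the noetherian scheme $(U,\cO_U/\pi^n)$, and $S_i$ is the locus in $U$ where $z_i$ is invertible. Therefore
\[
M_n\otimes_AA_i=M_n[z_i^{-1}]=\Hom(F|_{S_i},\cO_{S_i}/\pi^n).
\]
Tensor \eqref{eq.system} with the flat $A$-algebra $A_i$ and pass to the inverse limit. The finitely generated $A_i$-module $M\otimes_AA_i$ is $\pi$-adically complete, so we get the desired bijection.
\end{proof}

\begin{proposition}\label{prop.hartogs}
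For every coherent sheaf $F$ on $T$, the restriction map
\[
\Hom(F,\cO_T)\longrightarrow\Hom(F|_S,\cO_S)
\]
is injective, and each element of its cokernel is killed by a power of $\pi$.
\end{proposition}
\begin{proof}
Write this map as $M_T\to M_S$. The morphism $B\to\Spec A$ is an isomorphism away from $\pi=0$, so $\cO_{T,y}[\pi^{-1}]$ is flat over $A$ for each $y\in T$. In particular, non-zero elements of $A$ are non-zero-divisors on $\cO_T$, and both modules are torsion-free. By Lemma~\ref{lem.finite}, they are finitely generated and the map becomes bijective after tensoring with each $A_i$. Hence it is injective, and its cokernel $Q$ satisfies $Q\otimes_AA_i=0$ for all $i$.

Suppose that $Q\neq0$. Then $Q/\pi Q$ is supported at $\fm$. As $\pi$ lies in the Jacobson radical of $A$, every prime in the support of $Q$ is contained in $\fm$ and has height at least three. So the annihilator of $Q$ contains a regular sequence $a,b$.

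Given $\lambda\in M_S$, the elements $\mu:=a\lambda$ and $\nu:=b\lambda$ belong to $M_T$, and $b\mu=a\nu$. By flatness, $b$ is a non-zero-divisor on each ring $\cO_{T,y}[\pi^{-1}]/(a)$. Thus the image of $\mu$ in $\cO_T/a\cO_T$ is a coherent sheaf whose stalks are $\pi$-power torsion, and so it is killed by some $\pi^c$. It follows that $\pi^c\mu=a\lambda'$ for some $\lambda'\in M_T$, whence $\pi^c\lambda=\lambda'$.
\end{proof}

For a section $s$ of a coherent sheaf $G$ on the shell, we consider the ideal
\[
\fb(s):=\{\pi^{-c}\lambda(s):c\ge0,\ \lambda\in\Hom(G,\cO_S)\}\subseteq A[\pi^{-1}].
\]

\begin{corollary}\label{cor.shell}
\begin{enumerate}[\rm(1)]
\item If $s\colon\cO_S\to G$ is a monomorphism in $\Coh S$, then $\fb(s)\neq0$.
\item Let $s$ be a section of a coherent sheaf $G$ on $T$. If $g(z)\in\fb(s|_{S^+})$, then $g(\pi w)\in\fb(s|_{S^-})$.
\end{enumerate}
\end{corollary}
\begin{proof}
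(1). Since $A_1$ is a noetherian domain, some linear form on $G(S_1)$ is non-zero on $s$. By Lemma~\ref{lem.finite}, it is an $A_1$-linear combination of elements of $\Hom(G,\cO_S)$. One of these is non-zero on $s$.

\smallskip\noindent
(2). After multiplying $g$ by a power of $\pi$, Proposition~\ref{prop.hartogs} gives $\lambda\colon G\to\cO_T$ with $\lambda(s)=g\in A$ on $S^+$. The injectivity statement for $F=\cO_T$ shows that $\lambda(s)=g$ on all of $T$. Now restrict to $S^-$.
\end{proof}

\subsection{The smooth example}

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
The \v Cech complex of the covering $(S_i)$ identifies $H^2(S,\cO_S)$ with the module of series $\sum c_\alpha z^\alpha$, where $\alpha\in\mathbb Z_{<0}^3$ and $c_\alpha\to0$ in $R$. The ring $A$ acts by multiplying and discarding the other monomials. Consider
\[
\xi:=\sum_{j\ge1}\pi^j(z_1z_2z_3)^{-2^j}\in H^2(S,\cO_S).
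\]
We claim that $g\xi\neq0$ for each non-zero $g=\sum g_\beta z^\beta\in A$. As the module has no $\pi$-torsion, we may assume that some $g_\beta$ is a unit. Choose $j$ such that $2^{j-1}$ exceeds all entries of this $\beta$. The coefficient of $z^\beta(z_1z_2z_3)^{-2^j}$ in $g\xi$ is
\[
\sum_{i\ge j}\pi^i g_{\beta+(2^i-2^j)(1,1,1)}\equiv\pi^jg_\beta\pmod{\pi^{j+1}},
\]
which proves the claim.

If $s\colon\cO_S\to G$ is a monomorphism in $\Coh S$, then Corollary~\ref{cor.shell}(1) gives $\lambda\colon G\to\cO_S$ with $\lambda(s)\neq0$. Hence $\lambda_*s_*\xi=\lambda(s)\xi\neq0$, and so $s_*\xi\ne0$. By Lemma~\ref{lem.yoneda}, the functors $\bj^b$ and $\bj$ are neither full nor essentially surjective. Finally, embed $\cO_S$ in an injective object $I$ of $\Avc(S)$. This is the directed union of its coherent subsheaves containing $\cO_S$, so $\xi$ has non-zero image in $H^2(S,I)$.
\end{proof}

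\subsection{The proper example}

The group $R^\times$ is uncountable and its torsion subgroup is countable. So we can choose multiplicatively independent units $u_1,u_2,u_3$. We put $q_i:=\pi^2u_i$, and we multiply triples componentwise.

Take two copies $T$ and $T'$ of the formal scheme in Notation~\ref{not.shell}, using primes for everything related to the second one. Let $H$ be obtained by gluing them along the open subsets $S^+\sqcup S^-$ and $S'^+\sqcup S'^-$, by means of the isomorphisms
\begin{equation}\label{eq.glue}
S^-\cong S'^+\quad(w=z'),\qquad\qquad S'^-\cong S^+\quad(w'=uz).
\end{equation}

\begin{lemma}\label{lem.proper}
The formal scheme $H$ is connected and regular, and it is proper and semistable of relative dimension three over $R$.
\end{lemma}
\begin{proof}
Only properness is not immediate from the description of $T$. In the special fibre $H_k$, the pieces $Y_1\setminus\{o\}$ and $Y_0'$ are glued along $\mathbb A^3_k\setminus\{0\}$. They form a closed subscheme isomorphic to the blow-up of $\mathbb P^3_k$ at a point. The same is true of $Y_1'\setminus\{o'\}$ and $Y_0$. Thus $H_k$ is the union of two closed subschemes which are proper over $k$. It is then universally closed, and the image of its diagonal is the union of two closed subsets. So $H_k$ is proper over $k$.
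\end{proof}

\begin{lemma}\label{lem.orbit}
If $g\in A$ and $g(q^n)=0$ for all $n\ge0$, then $g=0$.
\end{lemma}
\begin{proof}
Otherwise, let $h=\sum_{|\alpha|=e}c_\alpha z^\alpha$ be the non-zero homogeneous component of $g$ of lowest degree. We have
\[
0=\pi^{-2ne}g(q^n)\equiv h(u^n)=\sum_{|\alpha|=e}c_\alpha(u^\alpha)^n\pmod{\pi^{2n}},
\]
so $h(u^n)\to0$ as $n\to\infty$. The units $u^\alpha$ are distinct. Inverting a Vandermonde matrix, we can write each $c_\alpha(u^\alpha)^n$ as a linear combination of finitely many of the values $h(u^n),h(u^{n+1}),\dots$, with coefficients in $R[\pi^{-1}]$ independent of $n$. Hence $c_\alpha(u^\alpha)^n\to0$. This forces all $c_\alpha$ to vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
The $R$-point $z=(1,1,1)$ of $S^+$ defines an arc $C$ of codimension three on $H$. By Lemma~\ref{lem.proper} and Proposition~\ref{prop.arc}, it is enough to verify that $C$ is generic.

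Let $s\colon\cO_H\to G$ be a monomorphism in $\Coh H$, and put $\fb:=\fb(s|_{S^+})$. Let $g(z)\in\fb$. Corollary~\ref{cor.shell}(2) for $T$ and the first identification in \eqref{eq.glue} give $g(\pi z')\in\fb(s|_{S'^+})$. The same corollary for $T'$ gives $g(\pi^2w')\in\fb(s|_{S'^-})$. By the second identification, this means that $g(qz)\in\fb$.

By Corollary~\ref{cor.shell}(1), $\fb$ contains a non-zero $g\in A$. It then contains $g(q^nz)$ for all $n\ge0$. By Lemma~\ref{lem.orbit}, one of these series does not vanish at $(1,1,1)$. Multiplying it by a power of $\pi$, we obtain $\lambda\colon G|_{S^+}\to\cO_{S^+}$ such that $\lambda(s)$ is non-zero on $C$.
\end{proof}

The rigid generic fibre of $T$ is the region $|\pi|\le\max_i|z_i|\le1$. So, by \eqref{eq.glue}, the generic fibre $H^{\mathrm{rig}}$ of $H$ is the Hopf threefold $(\mathbb A^{3,\mathrm{an}}\setminus\{0\})/q^{\mathbb Z}$, which is smooth and proper.

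\begin{corollary}\label{cor.rigid}
On $H^{\mathrm{rig}}$, there is no non-zero map from a vector bundle to the ideal sheaf of the point $(1,1,1)$.
\end{corollary}
\begin{proof}
The category of coherent sheaves on $H^{\mathrm{rig}}$ is obtained from $\Coh H$ by inverting $\pi$ (see \cite[Sec.\,5]{BL}). Passing to a double dual, we see that each vector bundle on $H^{\mathrm{rig}}$ has a reflexive model $E$. Up to a power of $\pi$, a map as in the statement comes from a map $E\to\cO_H$. This lands in $\cI_C$, since $\cO_C$ has no $\pi$-torsion, and so it vanishes by Proposition~\ref{prop.arc}(3).
\end{proof}

\section{Formal schemes with enough vector bundles}\label{sec.positive}

We finish with the proofs of Theorem~\ref{thmC} and Corollary~\ref{corD}. They rest on the following criterion, which combines the usual effacement argument with compact generation as in \cite{Ne}.

\begin{proposition}\label{prop.criterion}
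Let $X$ be a noetherian formal scheme whose underlying space has finite dimension $d$. Suppose that:
\begin{enumerate}[\rm(a)]
\item every coherent sheaf is a quotient of a vector bundle;
\item for every vector bundle $E$, coherent sheaf $G$ and $i\ge2$, each class in $\Ext^i_X(E,G)$ vanishes after pullback along some epimorphism $F\to E$ in $\Coh X$.
\end{enumerate}
Then $\bj$ and $\bj^b$ are equivalences.
\end{proposition}
\begin{proof}
By the description of $\Der^b(\Coh X)$ in Section~\ref{sec.prelim}, it suffices to treat $\bj$.

\smallskip\noindent
\emph{Step 1: injective objects are acyclic.} Let $F$ be coherent, $M\in\Avc(X)$ and $i\ge1$. Each class in $\Ext^i_X(F,M)$ is killed by an epimorphism $F'\to F$ in $\Coh X$. Indeed, by passing to direct limits we may assume that $M$ is coherent. For $i=1$ we then take the extension itself, and for $i\ge2$ we use (a) and (b).

Suppose that $M$ is injective in $\Avc(X)$. The class comes from $\Ext^{i-1}_X(F'',M)$, where $F''$ is the kernel of $F'\to F$. For $i=1$ it vanishes, because maps $F''\to M$ extend to $F'$. Induction on $i$ then gives $\Ext^i_X(F,M)=0$ for all coherent $F$ and all $i\ge1$. Consequently, for coherent $F$, the map
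\begin{equation}\label{eq.compare}
\Hom_{\Der(\Avc(X))}(F,M)\longrightarrow\Hom_{\Der(X)}(F,\bj M)
\end{equation}
is bijective for every bounded below complex $M$.

\smallskip\noindent
\emph{Step 2: $\bj$ is fully faithful.} Let $E$ be a vector bundle. By Grothendieck's vanishing theorem, $\Hom(E,-)$ has cohomological dimension at most $d$ on $\cO_X$-modules. By Step~1, the same holds on $\Avc(X)$. So, in both derived categories, we have for every complex $M$
\begin{equation}\label{eq.truncate}
\Hom(E,M)\cong\Hom(E,\tau^{\ge-d-1}M)
\end{equation}
(see \cite[Tag 07K7]{Stacks}). Thus \eqref{eq.compare} is bijective for $F=E$ and all $M$.

Cohomology on a finite-dimensional noetherian space commutes with coproducts of complexes, so $E$ is compact in $\Der(X)$. Since $\bj$ preserves coproducts, $E$ is also compact in $\Der(\Avc(X))$. If a complex $M$ in $\Avc(X)$ has $H^0(M)\neq0$, then (a) gives a map from a vector bundle to the $0$-cycles of $M$ which is non-zero in $H^0(M)$. Hence the vector bundles are compact generators of $\Der(\Avc(X))$.

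The complexes $F$ for which \eqref{eq.compare} is bijective for all $M$ form a localizing subcategory. As it contains the vector bundles, it is the whole category.

\smallskip\noindent
\emph{Step 3: $\bj$ is essentially surjective.} By Step~2 and induction on the length, every bounded object of $\Dvc(X)$ is in the essential image of $\bj$. Let $M\in\Dvc(X)$ satisfy $H^0(M)\neq0$. For each vector bundle $E$, \eqref{eq.truncate} gives
\[
\Hom(E,M)\cong\Hom(E,\tau^{\le0}M)\cong\Hom(E,\tau^{\ge-d-1}\tau^{\le0}M).
\]
The last truncation is in the essential image of $\bj$ and has non-zero $H^0$, so these groups are non-zero for some $E$. Thus no non-zero object of $\Dvc(X)$ is right orthogonal to the image of $\bj$.

By Brown representability \cite[Thm.\,4.1]{Ne}, the functor $\bj\colon\Der(\Avc(X))\to\Der(X)$ has a right adjoint $\boldsymbol r$. For $M\in\Dvc(X)$, the cone of $\bj\boldsymbol rM\to M$ belongs to $\Dvc(X)$. It is right orthogonal to the image of $\bj$, because $\bj$ is fully faithful. Hence it is zero.
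\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We check conditions (a) and (b) of Proposition~\ref{prop.criterion}.

\smallskip\noindent
(1). Write $X=U\cup U'$ with $U$, $U'$ and $U\cap U'$ affine. By the Mayer--Vietoris sequence, coherent sheaves have no cohomology in degrees at least two. So (b) holds.

For (a) we use the proof of Schanuel's lemma. Given a coherent sheaf $F$, choose epimorphisms $p\colon\cO_U^r\to F|_U$ and $p'\colon\cO_{U'}^{r'}\to F|_{U'}$. On $U\cap U'$ there are maps $\alpha$ and $\beta$ with $p'\alpha=p$ and $p\beta=p'$. The automorphism
\[
\theta:=\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}\begin{pmatrix}1&-\beta\\0&1\end{pmatrix}
\]
of $\cO^r\oplus\cO^{r'}$ satisfies $(0,p')\circ\theta=(p,0)$. Gluing two free sheaves along $\theta$ gives a vector bundle with an epimorphism onto $F$.

Suppose now that $X$ is separated and its underlying space has dimension at most one. The associated reduced scheme has an ample line bundle \cite[Tag 09NZ]{Stacks}, so each finite subset of $X$ lies in an affine open subset. Choose $U$ containing the generic points and $U'$ containing the finite set $X\setminus U$. Their intersection is affine by separatedness.

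\smallskip\noindent
(2). Let $L$ be a line bundle on $X$ which is ample on $Y$. We use Fujita's vanishing theorem \cite{Fu}: for each coherent sheaf $G$ on $Y$ there is $m_0$ such that $H^i(Y,G\otimes L^m\otimes P)=0$ for all $i>0$, all $m\ge m_0$ and all nef line bundles $P$ on $Y$.

Let $F$ be coherent on $X$, and put $F_l:=\cI^lF/\cI^{l+1}F$. Choose $a$ such that $\cI^a$ kills the $\cI$-power torsion of $F$. Then $\cI^aF$ has no such torsion, so $F_l\cong F_a\otimes(\cI|_Y)^{l-a}$ for $l\ge a$. Applying Fujita's theorem to $F_0,\dots,F_a$, we get $m_0$ such that
\[
H^i(Y,F_l\otimes L^m)=0\qquad\text{for all }i>0,\ l\ge0,\ m\ge m_0.
\]
For such $m$, \eqref{eq.complete} shows that $F\otimes L^m$ has no higher cohomology and that every section of $F_0\otimes L^m$ lifts to $X$. By Nakayama's lemma, $F\otimes L^m$ is globally generated for $m\gg0$. This proves (a). For (b), take an epimorphism $(L^{-m})^{\oplus r}\to E$ with $m$ so large that $H^i(X,G\otimes L^m)=0$.
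\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
The implication (1)$\Rightarrow$(2) holds by restriction, and (2)$\Rightarrow$(3) follows from Theorem~\ref{thmA}. Assume (3). If $\dim Y\le1$, then Theorem~\ref{thmC}(1) applies. Otherwise the normal bundle is not ample and, as $Y$ has Picard number one, its dual is nef. The ambient variety provides a line bundle on $X$ which is ample on $Y$, so Theorem~\ref{thmC}(2) applies.
\end{proof}

\end{document}
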